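\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
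\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fil}{F}

\begin{document}

\title{On the quantization of conformal bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Etingof--Kazhdan quantization theorem fails for Lie
conformal bialgebras, that is, for Lie pseudo-bialgebras over $\kk[\pa]$.
Every Lie conformal bialgebra can be quantized to a vertex bialgebra modulo
$\hbar^2$. But if $\fg$ is a simple Lie algebra not of type $A$, the current
bialgebras given by the Yangian cobracket on $\fg[t]$ and by the
Drinfeld--Jimbo cobracket on $\fg[t,t^{-1}]$ cannot be quantized modulo
$\hbar^3$, even if the vertex algebra is allowed to deform. For $\fsl_n$ we
quantize the Yangian cobracket to all orders. Hence $\Cur\fg[t]$ with this
cobracket is quantizable if and only if $\fg$ is of type $A$.
\end{abstract}

\maketitle

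\section{Introduction}

Lie conformal algebras \cite{K} are related to vertex algebras as Lie
algebras are to associative algebras. They are the case $H=\kk[\pa]$ of the
Lie $H$-pseudoalgebras of Bakalov, D'Andrea and Kac \cite{BDK}. In
\cite{Lib}, Liberati defined Lie conformal bialgebras, and in \cite{BL},
Boyallian and Liberati extended the definition to pseudoalgebras. These
papers carry over the classical half of Drinfeld's theory: the Yang--Baxter
equation, Manin triples and the double. See \cite{HB} and \cite{GK} for
solutions of the conformal Yang--Baxter equation.

The other half of Drinfeld's theory is quantization. Etingof and Kazhdan
\cite{EK} proved that every Lie bialgebra, of any dimension, is the
classical limit of a deformation of its enveloping algebra. The enveloping
vertex algebra $U(L)$ of a Lie conformal algebra $L$ is a cocommutative
vertex bialgebra (see \cite{Li}, \cite{HLX}, \cite{BG}), so the same question
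makes sense here: \emph{is every Lie conformal bialgebra $L$ the classical
limit of a deformation of the vertex bialgebra $U(L)$?} Fang and Ikeda
\cite{FI} formulate this quantization problem and solve it for a family of
cobrackets on $\Cur\fsl_2$. Zeng \cite{Z} constructs a vertex bialgebra
attached to the cotangent Yangian. As far as we know, the general question
has remained open.

Here we answer it in the negative, and the counterexamples are the currents
over the most familiar infinite-dimensional Lie bialgebras. In
Section~\ref{sec:quant} we observe that a quantization modulo $\hbar^2$
always exists, and we find a necessary condition at the next order. In
Section~\ref{sec:no} we apply it to $\Cur(\fg\ot A)$, where $\fg$ is simple
and not of type $A$, and $A$ is any commutative algebra
(Theorem~\ref{th:no}). It follows that the Yangian cobracket on $\Cur\fg[t]$
and the Drinfeld--Jimbo cobracket on $\Cur\fg[t,t^{-1}]$ have no quantization
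modulo $\hbar^3$ (Corollary~\ref{cor:no}). The obstruction is a sum, with
positive coefficients, of the squared areas of the triangles formed by the
roots of $\fg$.

In Section~\ref{sec:A} we show that type $A$ is a true exception: the Yangian
cobracket on $\Cur\fsl_n[t]$ has a quantization over $\kk[\hbar]$
(Theorem~\ref{th:A}). This decides the problem for the Yangian cobracket of
every simple Lie algebra (Corollary~\ref{cor:iff}). Our counterexamples are
finitely generated as conformal algebras, but have infinite rank over
$\kk[\pa]$. We do not decide whether there is one of finite rank.

Two earlier ideas lie behind the proofs. The obstruction is a relative of
Drinfeld's obstruction to extending a $\fg$-module to the Yangian \cite{D1},
which is interpreted as a two-loop anomaly in \cite{CWY}. The construction in
type $A$ starts from the matrix Miura transformation and its coproduct (see
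\cite{AM}, \cite{EP}, \cite{GRZ}). We do not use the results of these papers,
and we prove what we need directly.

\section{Preliminaries}\label{sec:prel}

The ground field $\kk$ is algebraically closed of characteristic $0$. For
conformal and vertex algebras we refer to \cite{K}. We write
$[a_\lambda b]=\sum_{j\ge0}\lambda^j a_{(j)}b/j!$ and
$Y(a,z)=\sum_{j\in\mathbb Z}a_{(j)}z^{-j-1}$, and we denote the vacuum vector
by $1$.

\subsection{Simple Lie algebras}
Let $\fg$ be a finite-dimensional simple Lie algebra, with Killing form
$(\cdot|\cdot)$, Casimir tensor $\Omega\in\fg\ot\fg$ and Cartan subalgebra
$\fh$. Choose root vectors with $(e_\alpha|e_{-\alpha})=1$. For roots
$\alpha,\beta$ and for $h,w\in\fh$, put
\[
c_{\alpha\beta}=\bigl([e_\alpha,e_\beta]\,\big|\,[e_{-\alpha},e_{-\beta}]\bigr),
\qquad
\Theta(h,w)=\sum_{\alpha,\beta}c_{\alpha\beta}\,\alpha(h)\beta(h)\,
\bigl(\alpha(w)+\beta(w)\bigr)^2 .
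\]

\begin{lemma}\label{lem:g}
(a) If $\fg$ is not of type $A$, then $\Hom_\fg(\fg\ot\fg,\fg)$ is spanned by
the bracket, and $\Hom_\fg(\fg,\fg\ot\fg)$ is spanned by
$x\mapsto[x\ot1,\Omega]$.

(b) If $p_1,p_2\in\fg\ot\fg$ satisfy $[x\ot1,p_1]+[1\ot x,p_2]=0$ for all
$x\in\fg$, then $p_1$ and $p_2$ are $\fg$-invariant.

(c) If $\fg$ has rank at least $2$, then $\Theta(h,w)\ne0$ for some
$h,w\in\fh$.
\end{lemma}

\begin{proof}
Let $\theta$ be the highest root and $\rho$ the half-sum of the positive
roots.

(a) This is well known. By the multiplicity formula of \cite{PRV}, both
spaces have the same dimension as the space of $h\in\fh$ that are killed by
$(\operatorname{ad}e_\alpha)^{\theta(\alpha^\vee)+1}$ for all simple roots
$\alpha$. This dimension is the number of simple roots not orthogonal to
$\theta$, which is $1$ outside type $A$.

(b) The Casimir operator acts on $\fg$ as $(\theta|\theta+2\rho)=1$. Act on
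the equation by $x\ot1$, or by $1\ot x$, and sum over an orthonormal basis.
We get $p_1+\Omega p_2=0$ and $\Omega p_1+p_2=0$, where $\Omega$ acts through
$\operatorname{ad}\ot\operatorname{ad}$. Hence $\Omega^2p_i=p_i$. On a
component of $\fg\ot\fg$ of highest weight $\nu$, the tensor $\Omega$ acts as
$\frac12(\nu|\nu+2\rho)-1$, and
\[
0\le(\nu|\nu+2\rho)\le(2\theta|2\theta+2\rho)<4(\theta|\theta+2\rho)=4 .
\]
So this scalar is $\pm1$ only for $\nu=0$.

(c) Only the pairs for which $\gamma=-\alpha-\beta$ is a root contribute to
$\Theta$. Such pairs exist, since the rank is at least $2$. For them,
\[
c_{\alpha\beta}=([e_\alpha,e_\beta]|e_\gamma)\,
([e_{-\alpha},e_{-\beta}]|e_{-\gamma}),
\]
so $c_{\alpha\beta}=c_{\beta\gamma}=c_{\gamma\alpha}$. Let
$\beta-p\alpha,\dots,\beta+q\alpha$ be the $\alpha$-string through $\beta$.
Then $q\ge1$, and the representation theory of $\fsl_2$ shows that
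\[
c_{\alpha\beta}=-\bigl([e_{-\alpha},[e_\alpha,e_\beta]]\,\big|\,e_{-\beta}\bigr)
=-\tfrac12\,q(p+1)(\alpha|\alpha)
\]
is a negative rational number. Summing over an orthonormal basis $\{h_i\}$ of
$\fh$ and using the cyclic symmetry, we obtain
\begin{align*}
\sum_{i,j}\Theta(h_i,h_j)
&=\frac13\sum_{\alpha+\beta+\gamma=0}c_{\alpha\beta}
\bigl((\alpha|\beta)(\gamma|\gamma)+(\beta|\gamma)(\alpha|\alpha)
+(\gamma|\alpha)(\beta|\beta)\bigr)\\
&=-\frac23\sum_{\alpha+\beta+\gamma=0}c_{\alpha\beta}
\bigl((\alpha|\alpha)(\beta|\beta)-(\alpha|\beta)^2\bigr).
\end{align*}
In each term $\alpha$ and $\beta$ are linearly independent, so the result is
a positive rational number.
\end{proof}

\subsection{Lie conformal bialgebras}
A Lie conformal algebra $L$ acts on $L\ot L$ by
$a_\lambda(b\ot c)=[a_\lambda b]\ot c+b\ot[a_\lambda c]$. Here $\pa$ acts as
$\pa_1+\pa_2$, with $\pa_1=\pa\ot1$ and $\pa_2=1\ot\pa$. Let
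$\wedge^2L\subset L\ot L$ be the submodule of skew-symmetric tensors.

\begin{definition}[\cite{Lib}, \cite{BL}]
A \emph{Lie conformal bialgebra} is a Lie conformal algebra $L$ with a
$\kk[\pa]$-linear map $\delta\colon L\to\wedge^2L$ that satisfies the
co-Jacobi identity and the cocycle condition
\begin{equation}\label{cocycle}
\delta([a_\lambda b])=a_\lambda\delta(b)-b_{-\lambda-\pa}\delta(a).
\end{equation}
\end{definition}

\begin{example}
For a Lie algebra $\fp$, let $\Cur\fp=\kk[\pa]\ot\fp$, with
$[a_\lambda b]=[a,b]$ for $a,b\in\fp$. If $\fp$ is a Lie bialgebra, the
$\kk[\pa]$-linear extension of its cobracket makes $\Cur\fp$ a Lie conformal
bialgebra \cite[Section 4]{BL}.
\end{example}

\begin{example}\label{ex:r}
Let $A=\kk[t]$ or $\kk[t,t^{-1}]$. Consider a skew-symmetric solution of the
classical Yang--Baxter equation of the form
\begin{equation}\label{rmatrix}
r(t_1,t_2)=\frac{\varphi(t_2)\,\Omega}{t_1-t_2}+r_0(t_1,t_2),
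\qquad 0\ne\varphi\in A,\quad r_0\in(\fg\ot A)^{\ot2}.
\end{equation}
Then $\delta(a)=[a(t_1)\ot1+1\ot a(t_2),r(t_1,t_2)]$ is a Lie bialgebra
structure on $\fg\ot A$, and it gives a conformal one on $\Cur(\fg\ot A)$.
The \emph{Yangian cobracket} on $\fg[t]$ is the case $\varphi=1$, $r_0=0$:
\begin{equation}\label{yang}
\delta(xt^m)=\sum_{i+j=m-1}[x\ot1,\Omega]\,t_1^it_2^j .
\end{equation}
The \emph{Drinfeld--Jimbo cobracket} on $\fg[t,t^{-1}]$ is the case in which
$\varphi=t$ and $r_0$ is the standard constant $r$-matrix of $\fg$, with
$r_0+r_0^{21}=\Omega$.
\end{example}

\subsection{Vertex bialgebras}
Let $R$ be a commutative $\kk$-algebra. The tensor product of vertex algebras
over $R$ is defined by $Y(a\ot b,z)=Y(a,z)\ot Y(b,z)$. A \emph{vertex
bialgebra} over $R$ is a vertex algebra $V$ over $R$ with homomorphisms
$\Delta\colon V\to V\ot_RV$ and $\varepsilon\colon V\to R$ that make it a
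coassociative counital coalgebra.

The enveloping vertex algebra $U(L)$ is a vertex bialgebra over $\kk$, with
coproduct $\Delta_0(a)=a\ot1+1\ot a$ for $a\in L$. As a coalgebra it is the
enveloping algebra of the Lie algebra of modes $a_{(-1)}$, $a\in L$, and so
it is isomorphic to the symmetric coalgebra $S(L)$ (see \cite{HLX}). Put
\[
du=\Delta_0(u)-u\ot1-1\ot u,\qquad u\in U(L).
\]
We shall use the cohomology of the coalgebra $S(L)$ in degrees $1$ and $2$
(see \cite[\S2]{D2}).

\begin{lemma}\label{lem:cobar}
(a) The kernel of $d$ is $L$.

(b) If $B\in U(L)^{\ot2}$ satisfies
$B\ot1+(\Delta_0\ot\id)B=1\ot B+(\id\ot\Delta_0)B$, then $B=du+\beta$ for
some $u\in U(L)$ and $\beta\in\wedge^2L$.
\end{lemma}

\section{Quantization of Lie conformal bialgebras}\label{sec:quant}

\subsection{Definition and the first order}
In the following definition both the vertex operators and the coproduct may
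depend on $\hbar$, and no grading or symmetry is imposed (cf.\ \cite{FI}).

\begin{definition}
Let $R=\kk[\hbar]$, or $R=\kk[\hbar]/(\hbar^j)$ with $j\ge2$. A
\emph{quantization} of $(L,\delta)$ over $R$ is a vertex bialgebra $V$ over
$R$, free as an $R$-module, with an isomorphism of vertex bialgebras
$V/\hbar V\simeq U(L)$, such that
\begin{equation}\label{limit}
\Delta(\tilde a)-\Delta^{\rm op}(\tilde a)\equiv\hbar\,\delta(a)\mod\hbar^2
\end{equation}
whenever $\tilde a\in V$ lifts $a\in L$. For $R=\kk[\hbar]/(\hbar^j)$ we speak
of a \emph{quantization modulo $\hbar^j$}. We call $(L,\delta)$
\emph{quantizable} if it has a compatible system of quantizations modulo
$\hbar^j$ for all $j$, that is, an $\hbar$-adic quantization.
\end{definition}

Here and below we identify $\hbar^iV/\hbar^{i+1}V$ with $U(L)$ when
$\hbar^i\neq0$ in $R$, and similarly for tensor powers. Since $\Delta_0$ is
cocommutative, \eqref{limit} does not depend on the choice of $\tilde a$. We
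say that a lift $\tilde a$ is \emph{normalized} if
\begin{equation}\label{normal}
\Delta(\tilde a)\equiv\tilde a\ot1+1\ot\tilde a+\tfrac\hbar2\,\delta(a)
\mod\hbar^2 .
\end{equation}
By skew-symmetry of the $\lambda$-bracket, condition \eqref{cocycle} can be
written in $U(L)^{\ot2}$ as
\begin{equation}\label{cocycle2}
\delta([a_\lambda b])=[\Delta_0(a)\,_\lambda\,\delta(b)]
+[\delta(a)\,_\lambda\,\Delta_0(b)].
\end{equation}

\begin{proposition}\label{prop:first}
Every Lie conformal bialgebra has a quantization modulo $\hbar^2$.
\end{proposition}

\begin{proof}
Let $R=\kk[\hbar]/(\hbar^2)$ and $V=R\ot U(L)$. By \eqref{cocycle2}, the map
$a\mapsto\Delta_0(a)+\frac\hbar2\delta(a)$ is a homomorphism of Lie conformal
algebras $L\to V\ot_RV$. It extends to a homomorphism of vertex algebras
$\Delta\colon V\to V\ot_RV$. We keep the counit of $U(L)$. It suffices to
check the coalgebra axioms on $L$. The counit axiom is clear, and both
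iterated coproducts of $a\in L$ are equal to
$(\Delta_0\ot\id)\Delta_0(a)
+\frac\hbar2(\delta(a)_{12}+\delta(a)_{13}+\delta(a)_{23})$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $V$ be a quantization of $(L,\delta)$. The classes of the normalized
lifts of the elements of $L$ form a Lie conformal subalgebra
$L_1\subset V/\hbar^2V$, and there is an exact sequence
\begin{equation}\label{ext}
0\longrightarrow\hbar L\longrightarrow L_1\longrightarrow L\longrightarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
Take any lift $\tilde a$ of $a\in L$, and write
$\Delta(\tilde a)\equiv\tilde a\ot1+1\ot\tilde a+\hbar B$ modulo $\hbar^2$.
Coassociativity modulo $\hbar^2$ is the hypothesis of
Lemma~\ref{lem:cobar}(b). Thus $B=du+\beta$, and $\beta=\delta(a)/2$ by
\eqref{limit}. So $\tilde a-\hbar u$ is normalized. By
Lemma~\ref{lem:cobar}(a), the normalized lifts of $0$ form $\hbar L$ modulo
$\hbar^2$. Clearly $L_1$ is a $\kk[\pa]$-submodule. Finally, take the
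$\lambda$-bracket of the congruences \eqref{normal} for $\tilde a$ and
$\tilde b$. By \eqref{cocycle2}, the coefficients of
$[\tilde a_\lambda\tilde b]$ are normalized lifts of those of
$[a_\lambda b]$.
\end{proof}

\subsection{A necessary condition at the second order}
A homomorphism of Lie conformal algebras $\pi\colon L\to M$ induces a
homomorphism of vertex bialgebras $U(L)\to U(M)$, which we also denote by
$\pi$. In the next statement $M$ is not required to have a cobracket.

\begin{proposition}\label{prop:obs}
Let $V$ be a quantization of $(L,\delta)$ modulo $\hbar^3$, and let
$\pi\colon L\to M$ be a homomorphism of Lie conformal algebras. Let $y,w\in L$
with $\pi(y)=0$, and put $\eta=(\pi\ot\pi)\delta(y)$. Suppose that $y$ and $w$
have normalized lifts such that
\begin{equation}\label{commute}
[\tilde y_\lambda\tilde y]\equiv[\tilde w_\lambda\tilde y]\equiv0\mod\hbar^2 .
\end{equation}
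Then there is $Z\in U(M)$ such that
\begin{equation}\label{obs}
dZ=\tfrac14\,\eta_{(1)}\eta\qquad\text{and}\qquad\pi(w)_{(1)}Z=0 .
\end{equation}
\end{proposition}

\begin{proof}
Write $\tilde y_{(1)}\tilde y=\hbar^2\zeta$ and
$\tilde w_{(j)}\tilde y=\hbar^2\xi_j$ for $j\geq0$, with
$\zeta,\xi_j\in U(L)$. We claim that $Z=\pi(\zeta)$ satisfies \eqref{obs}.

Let $\mathbf y=\tilde y\ot1+1\ot\tilde y$. Splitting
$\Delta(\tilde y)-\mathbf y$ into its skew-symmetric and symmetric parts, we
have
\[
\Delta(\tilde y)=\mathbf y+\hbar\beta+\hbar^2B,
\]
where $\beta\in V\ot_RV$ is a skew-symmetric lift of $\delta(y)/2$ and $B$ is
symmetric. Since $\Delta$ is a homomorphism and
$\mathbf y_{(1)}\mathbf y=\hbar^2(\zeta\ot1+1\ot\zeta)$, we get
\[
\hbar^2d\zeta=\hbar\bigl(\mathbf y_{(1)}\beta+\beta_{(1)}\mathbf y\bigr)
+\hbar^2\bigl(\beta_{(1)}\beta+\mathbf y_{(1)}B+B_{(1)}\mathbf y\bigr).
\]
The flip is an automorphism of the vertex algebra $V\ot_RV$. So the first
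summand on the right is skew-symmetric, while the second one and the left-hand
side are symmetric. Taking symmetric parts, we obtain in $U(L)^{\ot2}$
\[
d\zeta=\tfrac14\,\delta(y)_{(1)}\delta(y)+\Delta_0(y)_{(1)}B+B_{(1)}\Delta_0(y).
\]
As $\pi\ot\pi$ kills $\Delta_0(y)$, this gives the first equation in
\eqref{obs}.

On the other hand, the commutator formula in $V$ reads
\[
\tilde w_{(1)}(\tilde y_{(1)}\tilde y)=\tilde y_{(1)}(\tilde w_{(1)}\tilde y)
+(\tilde w_{(0)}\tilde y)_{(2)}\tilde y+(\tilde w_{(1)}\tilde y)_{(1)}\tilde y .
\]
Therefore
$w_{(1)}\zeta=y_{(1)}\xi_1+(\xi_0)_{(2)}y+(\xi_1)_{(1)}y$ in $U(L)$. Applying
$\pi$, we get the second equation.
\end{proof}

\section{Conformal bialgebras with no quantization}\label{sec:no}

Let $A$ be a commutative associative unital $\kk$-algebra, and let
$L=\Cur(\fg\ot A)$. We identify $\fg$ with $\fg\ot1$. A homomorphism of unital
algebras $\chi\colon A\to\kk$ gives an \emph{evaluation map}
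\[
\pi_\chi\colon L\longrightarrow\Cur\fg,\qquad x\ot f\longmapsto\chi(f)x .
\]
The following is our main result. The cobracket in it is arbitrary, and in
particular it may involve $\pa$.

\begin{theorem}\label{th:no}
Let $\fg$ be a simple Lie algebra not of type $A$, and let $\delta$ be a Lie
conformal bialgebra structure on $L=\Cur(\fg\ot A)$. If $(L,\delta)$ has a
quantization modulo $\hbar^3$, then the kernel of every evaluation map is a
coideal, that is,
\[
(\pi_\chi\ot\pi_\chi)\,\delta(\ker\pi_\chi)=0 .
\]
\end{theorem}

\begin{proof}
Let $V$ be such a quantization and let $\pi=\pi_\chi$. Fix $f\in\ker\chi$, and
put
\[
\eta(x)=(\pi\ot\pi)\,\delta(x\ot f)\in(\fg\ot\fg)[\pa_1,\pa_2],\qquad x\in\fg .
\]
We have to show that $\eta=0$. The proof has three steps.

\smallskip
\emph{Step 1: there is $c\in\kk$ such that $\eta(x)=c\,[x\ot1,\Omega]$ for all
$x$.} Apply $\pi\ot\pi$ to \eqref{cocycle} with $a=x'\in\fg$ and $b=x\ot f$.
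Since $\pi(b)=0$, we obtain
\[
\eta([x',x])=x'_\lambda\,\eta(x).
\]
At $\lambda=0$ this says that $\eta$ is $\fg$-equivariant. The coefficient of
$\lambda$ gives
\[
[x'\ot1,\eta_1(x)]+[1\ot x',\eta_2(x)]=0,
\]
where $\eta_i(x)$ is the partial derivative of the polynomial $\eta(x)$ with
respect to $\pa_i$. By Lemma~\ref{lem:g}(b), the coefficients of $\eta_i(x)$
are invariant. So $\eta_i$ is an equivariant map from $\fg$ to a trivial
module, and it vanishes. Thus $\eta$ takes values in $\fg\ot\fg$, and
Lemma~\ref{lem:g}(a) gives the claim.

\smallskip
\emph{Step 2: the elements of $\fh\ot A$ have normalized lifts whose
$\lambda$-brackets vanish modulo $\hbar^2$.} Consider the extension
\eqref{ext}. As $L$ is free over $\kk[\pa]$, the Lie algebra $L_1/\pa L_1$,
with bracket $a_{(0)}b$, is an abelian extension of $\fg\ot A$ by its adjoint
module. As $\fg$-modules, $\fg\ot A$ and $L$ are direct sums of copies of
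$\fg$. The cohomology of $\fg$ commutes with direct sums, so Whitehead's
lemmas give
\[
\mathrm H^2(\fg,\fg\ot A)=0,\qquad \mathrm H^1(\fg,\Hom(\fg,L))=0 .
\]
By the first equality, $\fg$ lifts to a subalgebra of $L_1/\pa L_1$. Through
the zero modes, $\fg$ then acts on $L_1$ by derivations of the
$\lambda$-bracket, and \eqref{ext} is an exact sequence of $\fg$-modules with
the usual action on the outer terms. By the second equality, it has a
$\fg$-equivariant section $a\mapsto\tilde a$ over $\fg\ot A$. Define $m$ by
\[
[\tilde a_\lambda\tilde b]=\widetilde{[a,b]}+\hbar\,m_\lambda(a,b)
\quad\text{in }L_1[\lambda],\qquad a,b\in\fg\ot A .
\]
For fixed $f_1,f_2\in A$, the map
$x_1\ot x_2\mapsto m_\lambda(x_1\ot f_1,x_2\ot f_2)$ is a homomorphism of
$\fg$-modules $\fg\ot\fg\to L[\lambda]$. The target is a direct sum of copies
of $\fg$. By Lemma~\ref{lem:g}(a), this map factors through the bracket, so it
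vanishes on $\fh\ot\fh$. The claim follows.

\smallskip
\emph{Step 3: $c=0$.} Let $h,w\in\fh$ and $y=h\ot f$. By Step~2,
Proposition~\ref{prop:obs} applies to $y$ and $w$. It gives
$Z\in U(\Cur\fg)$ satisfying \eqref{obs} for the tensor
\[
\eta(h)=c\sum_\alpha\alpha(h)\,e_\alpha\ot e_{-\alpha}.
\]
For $a,b,a',b'\in\fg$ we have $a_{(j)}b=0$ when $j\ge1$, and
$[a_{(i)},b_{(j)}]=[a,b]_{(i+j)}$. Hence
\begin{gather*}
(a\ot b)_{(1)}(a'\ot b')=[a,a']\ot[b,b'],\qquad
d(a_{(-1)}b)=a\ot b+b\ot a,\\
w_{(1)}(a_{(-1)}b)=[[w,a],b].
\end{gather*}
Put
\[
Q=\sum_{\alpha,\beta}\alpha(h)\beta(h)\,
[e_\alpha,e_\beta]_{(-1)}[e_{-\alpha},e_{-\beta}] .
\]
The first two formulas, together with the substitution
$(\alpha,\beta)\mapsto(-\alpha,-\beta)$, show that
$c^2dQ=2\,\eta(h)_{(1)}\eta(h)$. By Lemma~\ref{lem:cobar}(a),
\[
Z=\tfrac18c^2Q+\ell\qquad\text{for some }\ell\in\Cur\fg .
\]
The second equation in \eqref{obs} now becomes the following equality in
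$\Cur\fg$:
\[
\tfrac18c^2\sum_{\alpha,\beta}\alpha(h)\beta(h)\,
\bigl[[w,[e_\alpha,e_\beta]],[e_{-\alpha},e_{-\beta}]\bigr]+w_{(1)}\ell=0 .
\]
Apply to it the $\kk[\pa]$-linear extension of $(w|\cdot)$. This kills
$w_{(1)}\ell$, which lies in $\kk[\pa]\ot[w,\fg]$. Since
$(w\,|\,[[w,a],b])=-([w,a]\,|\,[w,b])$, what remains is
\[
c^2\,\Theta(h,w)=0 .
\]
This holds for all $h,w\in\fh$, and the rank of $\fg$ is at least $2$. By
Lemma~\ref{lem:g}(c), we conclude that $c=0$.
\end{proof}

\begin{corollary}\label{cor:no}
Let $\fg$ be a simple Lie algebra not of type $A$. None of the Lie conformal
bialgebras of Example~{\rm\ref{ex:r}} has a quantization modulo $\hbar^3$. In
particular, $\Cur\fg[t]$ with the Yangian cobracket and $\Cur\fg[t,t^{-1}]$
with the Drinfeld--Jimbo cobracket are not quantizable.
\end{corollary}

\begin{proof}
Choose $t_0\in\kk^\times$ with $\varphi(t_0)\ne0$, and let $\pi$ be the
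evaluation at $t_0$. For $0\ne x\in\fg$ and $y=x\ot(t-t_0)\in\ker\pi$, formula
\eqref{rmatrix} gives
\[
\delta(y)=\varphi(t_2)[x\ot1,\Omega]+[y\ot1+1\ot y,r_0].
\]
So $(\pi\ot\pi)\delta(y)=\varphi(t_0)[x\ot1,\Omega]\ne0$, and
Theorem~\ref{th:no} applies.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:first}, the exponent $3$ cannot be lowered. The proof
does not use the counit, and it uses coassociativity only modulo $\hbar^2$. So
it also excludes quantizations of quasi-bialgebra type, in which $\Delta$ is
coassociative up to an automorphism congruent to the identity modulo
$\hbar^2$.
\end{remark}

\begin{remark}
It is essential that $y_{(1)}y=0$ in $L$. In a central extension of $L$ this
product can be nonzero, and then \eqref{commute} fails. Thus there is no
conflict with the theory of deformed double current algebras (see \cite{GY}),
which deform the enveloping algebra of the universal central extension of
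$\fg[s,t]$.
\end{remark}

\section{Quantization in type $A$}\label{sec:A}

For $\fsl_2$ we have $\Theta=0$. For $\fsl_n$ with $n\ge3$ there is a
symmetric invariant map $\fg\ot\fg\to\fg$, and Step~2 above breaks down. In
this section we show that in both cases a quantization exists.

\begin{theorem}\label{th:A}
For every $n\ge2$, the Lie conformal bialgebra $\Cur\fsl_n[t]$ with the
Yangian cobracket has a quantization over $\kk[\hbar]$.
\end{theorem}

We first treat $\fgl_n$, for $n\ge1$, and then remove the scalar matrices. Let
$e_{ab}$ be the standard basis of $\fgl_n$. We define the Yangian cobracket on
$\fgl_n[t]$ by \eqref{yang}, with $\sum e_{ab}\ot e_{ba}$ in place of $\Omega$:
\begin{equation}\label{yanggl}
\delta(e_{ab}t^m)=\sum_{i+j=m-1}\sum_c
\bigl(e_{ac}t^i\ot e_{cb}t^j-e_{cb}t^j\ot e_{ac}t^i\bigr).
\end{equation}
On $\fsl_n[t]$ this is a nonzero multiple of \eqref{yang}, and the factor can
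be absorbed in $\hbar$.

\subsection{The Miura bialgebra}
Let $\cV$ be the universal affine vertex algebra generated by $\fgl_n$, with
\[
[x_\lambda x']=[x,x']+\lambda\tr(x)\tr(x')\,1 .
\]
It is graded by conformal weight, with $\fgl_n$ in weight $1$. Let $\cP$ be
the space of sequences $(a_N)_{N\ge0}$ of bounded weight, where
$a_N\in\cV^{\ot N}$. With componentwise operations, $\cP$ is a vertex algebra.
Define $\cP^{(2)}$ in the same way, using double sequences
$a_{N,M}\in\cV^{\ot N}\ot\cV^{\ot M}$. Then $\cP\ot\cP$ is a vertex subalgebra
of $\cP^{(2)}$, and we have homomorphisms
\[
\Delta\colon\cP\to\cP^{(2)},\quad\Delta(a)_{N,M}=a_{N+M},
\qquad\quad\varepsilon\colon\cP\to\kk,\quad\varepsilon(a)=a_0 .
\]

Let $J$ be the $n\times n$ matrix with entries $e_{ab}\in\cV$, and let
$J^{[i]}$ be its copy in the $i$-th tensor factor. Define a matrix
$T(u)=\sum_{r\ge0}T^{r}u^{-r}$, where $r$ is an upper index and the entries
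$T^r_{ab}$ lie in $\cP$, by
\[
T(u)_N=(1+u^{-1}J^{[1]})\cdots(1+u^{-1}J^{[N]}).
\]
Entries from different factors are multiplied by taking their tensor product.
Let $C\in\cP$ be the central element with $C_N=N\cdot1$. Then
\begin{equation}\label{DT}
\Delta\,T_{ab}(u)=\sum_cT_{ac}(u)\ot T_{cb}(u),\qquad
\Delta(C)=C\ot1+1\ot C .
\end{equation}
Hence the vertex subalgebra $\widehat W\subset\cP$ generated by $C$ and the
$T^r_{ab}$ is a vertex bialgebra. It is a version of the matrix $W_\infty$
algebra of \cite{EP} and \cite{GRZ}, with no derivative term in the Miura
operator. As $C$ is central and primitive and $\pa C=0$, the quotient
\[
W=\widehat W/C\widehat W
\]
is also a vertex bialgebra.

\subsection{The operator product}
Put $\sigma=(u+v)/2$ and $s=(u-v)/2$. Every Laurent polynomial in $u,v$ is
uniquely of the form $f_0+sf_1$, with $f_0,f_1\in\kk[\sigma,(uv)^{\pm1}]$.
Define
\[
D_1(f_0+sf_1)=f_1,\qquad
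D_2(f_0+sf_1)=-\frac{\pa f_0}{\pa(uv)}-s\,\frac{\pa f_1}{\pa(uv)},
\]
where the derivatives are taken with $\sigma$ fixed. Equivalently,
$D_1f=(f(u,v)-f(v,u))/(u-v)$, and $D_2$ differentiates $f_0$ and $f_1$ with
respect to $s^2=\sigma^2-uv$. The operator $D_i$ lowers the total degree by
$i$.

Both operators preserve $\kk[u^{-1},v^{-1}]$. Indeed, this ring is a free
module over $\kk[\sigma/(uv),1/(uv)]$ with basis $1,\,s/(uv)$. We have
$D_1(s/(uv))=1/(uv)$, and $D_2$ multiplies each of $\sigma/(uv)$, $1/(uv)$ and
$s/(uv)$ by $1/(uv)$. So $D_1$ and $D_2$ act on power series in
$u^{-1},v^{-1}$.

Let $P\in\End(\kk^n\ot\kk^n)$ be the flip. For an $n\times n$ matrix, the
subscripts $1$ and $2$ indicate the factor of $\kk^n\ot\kk^n$ on which it
acts. Thus $Y(T_1(u),z)T_2(v)$ is the $n^2\times n^2$ matrix with entries
$Y(T_{ab}(u),z)T_{cd}(v)$.

\begin{lemma}\label{lem:ope}
The series
\begin{equation}\label{ope}
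\exp\Bigl(z^{-2}\Bigl(D_2-\frac{C}{uv}\Bigr)\Bigr)
\bigl(1-z^{-1}PD_1\bigr)\;Y(T_1(u),z)\,T_2(v)
\end{equation}
contains no negative powers of $z$.
\end{lemma}

Each coefficient of $u^{-p}v^{-q}$ in \eqref{ope} is a finite sum, because the
operators lower the degree.

\begin{proof}
Consider the associative algebra
$\cE=\End(\kk^n\ot\kk^n)\ot\bigoplus_{N\ge0}\cV^{\ot N}$, whose second factor
is the tensor algebra of $\cV$, and the element
\[
X=Y(u+J_1,z)(v+J_2)\in\cE((z))[u,v].
\]
Its entries lie in $\cV((z))[u,v]$, so scalars in the formulas for $X$ stand
for multiples of the vacuum of $\cV$. By the definition of the tensor product
of vertex algebras, the $N$-th component of $Y(T_1(u),z)T_2(v)$ is
$(uv)^{-N}X^N$. The operator $D_1$ commutes with $(uv)^N$, and
$(uv)^{-N}D_2(uv)^N=D_2-N/(uv)$. So it is enough to show that
\begin{equation}\label{opeN}
\exp(z^{-2}D_2)(1-z^{-1}PD_1)X^N\in\cE[[z]][u,v].
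\end{equation}

Put
\[
\mu=s^2-z^{-2},\qquad\Gamma=s+z^{-1}P .
\]
Let $\cA$ be the set of elements $F+\Gamma G$, where $F$ and $G$ are
polynomials in $\sigma,\mu$ with coefficients in $\cE[[z]]$ such that, modulo
$z$, the coefficients of $F$ commute with $P$ and those of $G$ anticommute
with $P$. For such an element, $D_1(F+\Gamma G)=G$. Therefore
\[
\exp(z^{-2}D_2)(1-z^{-1}PD_1)\bigl(F(\sigma,\mu)+\Gamma G(\sigma,\mu)\bigr)
=F(\sigma,s^2)+s\,G(\sigma,s^2),
\]
which has no pole in $z$. Thus \eqref{opeN} follows once we show that $\cA$ is
a unital subalgebra containing $X$.

Let $F+\Gamma G$ and $F'+\Gamma G'$ belong to $\cA$. The polynomials
\[
F^\flat=z^{-1}(FP-PF),\qquad G^\flat=z^{-1}(GP+PG)
\]
have coefficients in $\cE[[z]]$. The first anticommutes with $P$ and the
second commutes with $P$. Since $\Gamma(s-z^{-1}P)=\mu$, we have
\[
F\Gamma=\Gamma F+F^\flat,\qquad\Gamma G\Gamma=\mu G+\Gamma G^\flat .
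\]
Hence the product $(F+\Gamma G)(F'+\Gamma G')$ equals
\[
\bigl(FF'+F^\flat G'+\mu GG'\bigr)+\Gamma\bigl(FG'+GF'+G^\flat G'\bigr).
\]
Modulo $z$, the first bracket commutes with $P$ and the second anticommutes
with $P$. So $\cA$ is a subalgebra, and it clearly contains the unit.

In matrix form, the defining relations of $\cV$ are
\[
Y(J_1,z)J_2=z^{-2}+z^{-1}P(J_2-J_1)+(e^{z\pa}J_1)_{(-1)}J_2 .
\]
Substituting $u=\sigma+s$ and $v=\sigma-s$, we find $X=F+\Gamma G$ with
\begin{align*}
G&=J_2-e^{z\pa}J_1,\\
F&=\sigma^2-\mu+\sigma(J_2+e^{z\pa}J_1)+(e^{z\pa}J_1)_{(-1)}J_2
+z^{-1}P(e^{z\pa}J_1-J_1).
\end{align*}
Modulo $z$, the element $G$ is $J_2-J_1$, which anticommutes with $P$, and $F$
is
\[
\sigma^2-\mu+\sigma(J_1+J_2)+(J_1)_{(-1)}J_2+P\,\pa J_1 .
\]
Conjugation by $P$ interchanges the subscripts $1$ and $2$. It fixes the last
expression, because
\[
(J_1)_{(-1)}J_2-(J_2)_{(-1)}J_1=\pa\bigl((J_1)_{(0)}J_2\bigr)=P\,\pa(J_2-J_1).
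\]
So $X\in\cA$.
\end{proof}

\subsection{The classical limit}
Give $C$ degree $0$, and give $T^r_{ab}$ degree $r-1$ for $r\ge1$. Let
$\fil_m\widehat W$ be the span of all vectors obtained from the vacuum by
applying modes of generators whose degrees add up to at most $m$. Put
$\fil_{-1}\widehat W=0$. By the Borcherds identity,
$(\fil_l\widehat W)_{(j)}(\fil_m\widehat W)\subset\fil_{l+m}\widehat W$ for all
$j\in\mathbb Z$. By \eqref{DT}, the coproduct respects this filtration. We
give $W$ the quotient filtration.

\begin{proposition}\label{prop:gr}
There is an isomorphism of vertex bialgebras
$U(\Cur\fgl_n[t])\simeq\gr W$ that sends $e_{ab}t^{r-1}$ to the symbol of
$T^r_{ab}$. The Rees algebra $\bigoplus_m\hbar^m\fil_mW$ is a quantization of
\eqref{yanggl} over $\kk[\hbar]$.
\end{proposition}

\begin{proof}
Let $X^{pq}=Y(T_1^p,z)T_2^q$. By Lemma~\ref{lem:ope}, the polar part of
$X^{pq}$ is the polar part of a linear combination, with coefficients in
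$\kk[z^{-1},C,P]$, of the $X^{ij}$ with $i+j<p+q$.

Suppose that $p,q\ge1$ and $r=p+q-1\ge2$. All these $X^{ij}$ have coefficients
in $\fil_{r-2}\widehat W$, except for $X^{r0}=e^{z\pa}T_1^r$ and
$X^{0r}=T_2^r$. These two enter only through the term $-z^{-1}PD_1$, and
\[
D_1(v^{-r})=-D_1(u^{-r})=\sum_{i=1}^{r}u^{-i}v^{-(r+1-i)} .
\]
Thus, modulo $\fil_{r-2}\widehat W$, the polar part of $X^{pq}$ is
$z^{-1}P(T_2^r-T_1^r)$. For $p=q=1$ the polar part is
$z^{-1}P(T^1_2-T^1_1)+z^{-2}C$. So the symbols of the generators satisfy the
relations of the central extension $\widehat L=\Cur\fgl_n[t]\oplus\kk C$ given
by
\[
[xt^i\,_\lambda\,x't^j]=[x,x']t^{i+j}
+\lambda\,\delta_{i0}\delta_{j0}\tr(x)\tr(x')\,C .
\]
We obtain a graded surjection $U(\widehat L)\to\gr\widehat W$. By the
Poincar\'e--Birkhoff--Witt theorem and induction on $m$, the space
$\fil_m\widehat W$ is spanned over $\kk[C]$ by the ordered monomials of degree
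at most $m$ in the negative modes of the $T^r_{ab}$, applied to the vacuum.

We claim that these monomials are linearly independent over $\kk[C]$. It is
enough to show that any finite set of them has linearly independent $N$-th
components for all large $N$. Filter $\cV^{\ot N}$ by the number of currents.
The associated graded algebra is the algebra of differential polynomials in
the entries of $J^{[1]},\dots,J^{[N]}$. The symbol $\tau^r_{ab}$ of
$(T^r_{ab})_N$ is the $(a,b)$ entry of the coefficient of $u^{N-r}$ in
$(u+J^{[1]})\cdots(u+J^{[N]})$. Consider a point where the $J^{[i]}$ are
distinct scalar matrices $c_i$. There the differential of
$(\tau^1,\dots,\tau^N)$ is
\[
(\xi_1,\dots,\xi_N)\longmapsto\sum_i\xi_i\prod_{j\ne i}(u+c_j),
\]
which is invertible by Lagrange interpolation. For any $l$, the Jacobian
matrix of the $\pa^j\tau^r_{ab}$ with $r\le N$ and $j\le l$ is block
triangular, with this differential in each diagonal block. So all the
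$\pa^j\tau^r_{ab}$ with $r\le N$ are algebraically independent. Up to nonzero
factors, the symbols of our monomials are distinct monomials in these
elements. This proves the claim.

It follows that $\gr\widehat W\simeq U(\widehat L)$, and that the ordered
monomials of degree at most $m$ form a basis of $\fil_mW$. Hence
$\gr W\simeq U(\Cur\fgl_n[t])$ as vertex algebras.

The Rees algebra is a vertex bialgebra, free over $\kk[\hbar]$, and its
reduction modulo $\hbar$ is $\gr W$. The element
$\tilde e^{\,m}_{ab}=\hbar^mT^{m+1}_{ab}$ lifts $e_{ab}t^m$, and \eqref{DT}
gives
\[
\Delta(\tilde e^{\,m}_{ab})=\tilde e^{\,m}_{ab}\ot1+1\ot\tilde e^{\,m}_{ab}
+\hbar\sum_{i+j=m-1}\sum_c\tilde e^{\,i}_{ac}\ot\tilde e^{\,j}_{cb}.
\]
So the coproduct of $\gr W$ is $\Delta_0$, and \eqref{limit} holds for the
cobracket \eqref{yanggl}.
\end{proof}

\subsection{From $\fgl_n$ to $\fsl_n$}

\begin{proof}[Proof of Theorem~{\rm\ref{th:A}}]
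Let $K$ be the vertex bialgebra $W$ for $n=1$, and denote its generating
series by $\kappa(u)$. The trace $\fgl_n\to\fgl_1$ induces a homomorphism of
the corresponding vertex algebras $\cV$. Applying it componentwise, we get a
homomorphism of filtered vertex bialgebras
\[
\psi\colon W\to K,\qquad T_{ab}(u)\longmapsto\delta_{ab}\,\kappa(u).
\]
Consider the coactions $\phi=(\id\ot\psi)\Delta$ and
$\phi'=(\psi\ot\id)\Delta$. They are homomorphisms of vertex algebras, and
\[
\phi\,T_{ab}(u)=T_{ab}(u)\ot\kappa(u),\qquad
\phi'\,T_{ab}(u)=\kappa(u)\ot T_{ab}(u).
\]
So they differ by the flip, and
\[
W'=\{a\in W\mid\phi(a)=a\ot1\}=\{a\in W\mid\phi'(a)=1\ot a\}
\]
is a vertex subalgebra. By coassociativity, the first description gives
$\Delta(W')\subset W\ot W'$ and the second gives $\Delta(W')\subset W'\ot W$.
Hence $W'$ is a vertex subbialgebra. We give it the induced filtration and
compute $\gr W'$.

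The space $W'$ is the kernel of the first map in the filtered complex
\[
W\xrightarrow{\ d^0\ }W\ot K\xrightarrow{\ d^1\ }W\ot K\ot K,
\]
where
\[
d^0a=\phi(a)-a\ot1,\qquad d^1\xi=(\phi\ot\id)\xi-(\id\ot\Delta)\xi+\xi\ot1 .
\]
The map $\gr\psi$ is induced by the trace $\fgl_n[t]\to\kk[t]$. By
Proposition~\ref{prop:gr} and the decomposition $\fgl_n=\fsl_n\oplus\kk$, we
may identify
\[
\gr W=U(\Cur\fsl_n[t])\ot\gr K,\qquad\gr\phi=\id\ot\Delta_0 .
\]
So the kernel of $\gr d^0$ is $U(\Cur\fsl_n[t])$. Moreover, the graded complex
is exact in the middle. Indeed, if $(\gr d^1)\xi=0$, then applying the counit
to the first factor $\gr K$ gives
$\xi=(\gr d^0)(\id\ot\varepsilon\ot\id)\xi$.

Now let $a\in\fil_mW$ have its symbol in the kernel of $\gr d^0$. Then $d^0a$
is a cocycle of degree at most $m-1$. By exactness, we can subtract from $a$
an element of $\fil_{m-1}W$ so that $d^0a$ has degree at most $m-2$. After
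finitely many such steps $d^0a=0$, and the symbol of $a$ has not changed.
Therefore
\[
\gr W'=U(\Cur\fsl_n[t]).
\]
The Rees algebra $V=\bigoplus_m\hbar^m\fil_mW'$ is thus a vertex bialgebra,
free over $\kk[\hbar]$, with $V/\hbar V\simeq U(\Cur\fsl_n[t])$. It is
contained in the Rees algebra of $W$, and the inclusion remains injective
modulo $\hbar$. Since \eqref{limit} holds there for every lift, it holds in
$V$.
\end{proof}

Combining Corollary~\ref{cor:no} with Theorem~\ref{th:A}, we obtain the
complete answer for the Yangian cobracket.

\begin{corollary}\label{cor:iff}
Let $\fg$ be a finite-dimensional simple Lie algebra, and let $L=\Cur\fg[t]$
with the Yangian cobracket. The following conditions are equivalent:
\begin{enumerate}
\item $L$ is quantizable;
\item $L$ has a quantization modulo $\hbar^3$;
\item $\fg\simeq\fsl_n$ for some $n\ge2$.
\end{enumerate}
\end{corollary}

\end{document}
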